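\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{mydef}{Definition}
\newtheorem{mylem}{Lemma}
\newtheorem{mythm}{Theorem}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\square$\medskip}

\title{A short proof of Fitch's Kruskal-Katona type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given $b$ sets of size $r-1$, how many sets of size $r$ can contain at least $k$ of them? The Kruskal-Katona theorem answers this when $k=r$. Fitch proved that the same formula remains correct for $r>k$ up to an additive constant depending only on $k$. He also proved that it is exact when all the terms in the binomial expansion of $b$ are large, and when $k=3$ and $b\geq\binom{29}{2}$.

We give a short proof of these results. For general $k$, we replace the number of $r$-sets by a weighted count that cannot decrease under compression, and then apply the classical Kruskal-Katona theorem. No entropy estimate or polynomial method is needed. We also show that the additive constant cannot be removed, even for large $b$.
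\end{abstract}

\section{Introduction}

The Kruskal-Katona theorem \cite{kruskal,katona} concerns a family of $b$ sets of size $k-1$, where $k\geq 2$. Call a $k$-set a \underline{clique} if all of its subsets of size $k-1$ are in the family. The theorem gives the largest possible number of cliques, and an optimal family is described by the following ordering.

\begin{mydef}[Colex]
Of two different finite subsets of $\mathbb{N}=\{1,2,\dots\}$ with the same size, the later one in colex is the one that contains the largest element of their symmetric difference.
\end{mydef}

Each integer $b\geq 0$ has exactly one expansion
\begin{equation}\label{expansion}
b=\binom{c_{k-1}}{k-1}+\dots+\binom{c_1}{1}\qquad\text{with } c_{k-1}>\dots>c_1\geq 0,
\end{equation}
and we put
\[K(b)=\binom{c_{k-1}}{k}+\dots+\binom{c_1}{2}.\]
The theorem states that \emph{$b$ sets of size $k-1$ have at most $K(b)$ cliques, and the first $b$ such sets in colex have exactly $K(b)$.} In particular, $K$ is non-decreasing. This is the only result we use without proof.

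Bollob\'as and Eccles \cite{bollobas} proposed a more general problem. Take $\mathcal{A}\subset\mathbb{N}^{(r)}$ and $\mathcal{B}\subset\mathbb{N}^{(r-1)}$ such that each member of $\mathcal{A}$ contains at least $k$ members of $\mathcal{B}$. We call $(\mathcal{A},\mathcal{B})$ a \underline{configuration}, and write $a=|\mathcal{A}|$ and $b=|\mathcal{B}|$. Let $f(r,k,b)$ be the largest possible value of $a$. Adding the same $r-k$ new points to every set of the colex family and to every one of its cliques shows that
\begin{equation}\label{lower}
f(r,k,b)\geq K(b).
\end{equation}
Bollob\'as and Eccles observed that this inequality can be strict. Fitch \cite{fitch} proved the following three theorems, which show how close it is to an equality.

\begin{mythm}[The cases $k\leq 3$]\label{small}
Let $r\geq k$.\\
$\bullet$ For $k=0$, the least possible $b$ is $0$, whatever the value of $a$.\\
$\bullet$ For $k=1$, the least possible $b$ is $\min(a,1)$.\\
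$\bullet$ For $k=2$, we have $f(r,2,b)=\binom{b}{2}$.\\
$\bullet$ For $k=3$, we have $f(r,3,b)=K(b)$ whenever $c_2\geq 29$ in (\ref{expansion}).
\end{mythm}

\begin{mythm}\label{exact}
For each $k\geq 2$ there is a constant $\mu$ such that $f(r,k,b)=K(b)$ whenever $r\geq k$ and $c_1>\mu$ in (\ref{expansion}).
\end{mythm}

\begin{mythm}\label{additive}
For each $k\geq 2$ there is a constant $\tau$ such that $K(b)\leq f(r,k,b)\leq K(b)+\tau$ for all $r\geq k$ and all $b$.
\end{mythm}

Fitch obtains the main results, Theorems \ref{exact} and \ref{additive}, in three stages. An entropy count of paths gives an asymptotic bound. A stability argument then shows that almost all members of $\mathcal{B}$ share $r-k$ points. Finally, a case analysis compares two binomial expansions term by term.

Our proof is in Section \ref{general}, which can be read straight after this introduction. The usual compressions \cite{ekr,frankl} do not apply directly to this problem: they can turn two sets that each contain $k$ members of $\mathcal{B}$ into sets that contain $k+1$ and $k-1$ members. We get around this by giving a set with $t\geq k$ members the weight $t-k+1$. The resulting overcount is of lower order, and one inequality for $K$ absorbs it.

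The fact that compression does not decrease convex sums of degrees is standard (see \cite{cao} for a recent use). The idea of separating the sets that contain a common $(r-k)$-set from the rest comes from \cite{fitch}. Section \ref{three} is needed only for the explicit threshold $29$ in Theorem \ref{small}. It is a shortened form of Fitch's own argument for $k=3$, and keeps his count of paths and his three types of edges.

\medskip
\noindent\textbf{Remark:} Bollob\'as and Eccles also conjectured that $f(r,k,\binom{x}{k-1})\leq\binom{x}{k}$ for real $x\geq k$. Chao and Yu \cite{chaoyu} have since deduced this from their sharp joints theorem, proved by the polynomial method. Their bound is exact when $x$ is an integer. In between, it can exceed $K(b)$ by an unbounded amount, so it does not give Theorem \ref{exact} or Theorem \ref{additive}.

\medskip
We write $[n]=\{1,\dots,n\}$, and we write $B+u$ and $B-u$ for $B\cup\{u\}$ and $B\setminus\{u\}$. By (\ref{lower}), only upper bounds need to be proved when $k\geq 2$.

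\section{The cases $k\leq 2$}

When $k=0$, nothing is required of $\mathcal{B}$. When $k=1$ and $a\geq 1$, we need one set, and one is enough because it lies in infinitely many $r$-sets. When $k=2$, each member of $\mathcal{A}$ is the union of two members of $\mathcal{B}$, so $a\leq\binom{b}{2}=K(b)$.

\section{The case $k=3$}\label{three}

Call the members of $\mathcal{B}$ \underline{vertices} and the members of $\mathcal{A}$ \underline{edges}. For each edge, choose three vertices contained in it to be its vertices, and call their intersection its \underline{core}. A core has size $r-3$. Two vertices share at most one edge, namely their union. Let $d=3a/b$ be the average degree.

\subsection{Counting paths of length 2}

\begin{mylem}\label{paths}
Suppose $a\geq 1$. Let $x$ be the largest number of vertices containing a common $(r-3)$-set, and write $x=\binom{p}{2}$ with $p\geq 3$ real. Then
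\[(d+1)(d+2)\leq 2b\qquad\text{and}\qquad p\geq 4d+11-\frac{6(b-1)}{d}.\]
\end{mylem}

\begin{proof}
A \underline{path} is a triple of vertices $(B,B',B'')$ such that $|B\setminus B''|=2$ and $B'$ shares an edge with each of $B$ and $B''$. Take an ordered pair of different edges $B'+u$ and $B'+v$ at a vertex $B'$. Their other vertices are $B'+u-y$ and $B'+v-z$, with two choices for each of $y$ and $z$. At least two of the four combinations have $y\neq z$, and these give paths. By convexity, there are at least $2bd(d-1)$ paths.

Exactly $6a=2bd$ ordered pairs of different vertices share an edge, so at most $N=b(b-1-2d)$ ordered pairs $(B,B'')$ have $|B\setminus B''|=2$. Each such pair is joined by at most four paths, since $B'=B+u-y$ with $u\in B''\setminus B$ and $y\in B\setminus B''$. Hence $2bd(d-1)\leq 4N$, which is the first inequality.

Call a pair \underline{full} if it has all four paths, and let $M$ be the number of full ordered pairs. Then $2bd(d-1)\leq 3N+M$, that is,
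\begin{equation}\label{full}
M\geq b\left(2d^2+4d-3(b-1)\right).
\end{equation}
Fix a vertex $B$ and an $(r-3)$-set $S\subset B$. Suppose $s$ edges at $B$ have core $S$, and $g$ full pairs $(B,B'')$ have $B\cap B''=S$. If $B''=S+u+v$ is in such a pair, then $B+u$ and $B+v$ are edges at $B$ with core $S$. So $g\leq\binom{s}{2}$. Counting the vertices that contain $S$ also gives $1+2s+g\leq\binom{p}{2}$.

If $s\leq p-2$, the first bound gives $g\leq s(p-3)/2$. If $s\geq p-2$, the second gives $g\leq\binom{p-2}{2}\leq s(p-3)/2$. Summing over $B$ and $S$, we get $M\leq bd(p-3)/2$. Together with (\ref{full}), this is the second inequality.
\end{proof}

\subsection{Comparing with the colex family}

Suppose that $b=\binom{c}{2}+t$ with $0\leq t<c$ and $c\geq 29$, but that $a>K(b)=\binom{c}{3}+\binom{t}{2}$. We have
\[18K(b)-(6c-14)b=(c-3t)(c-3t-1)+2t\geq 0,\]
so $d>c-\frac73$. Also $6(b-1)\leq 3c^2+3c-12\leq(c-\frac73)(3c+\frac{32}{3})$. Lemma \ref{paths} therefore gives $p\geq q$, where $q=c-9\geq 20$. So some $(r-3)$-set $S$ lies in $x\geq\binom{q}{2}$ vertices, which we call \underline{inside}. The number of \underline{outside} vertices is
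\[m=b-x<\binom{q+10}{2}-\binom{q}{2}=10q+45.\]
There are three types of edges.

\medskip
\noindent$\bullet$ Edges with only inside vertices. After deleting $S$, these are triangles in a graph made of $x$ pairs, so there are at most $K(x)$ of them.

\noindent$\bullet$ Linking edges, which have vertices of both kinds. Such an edge equals $B\cup S$ for each of its outside vertices $B$, so there are at most $m$ of them.

\noindent$\bullet$ Edges with only outside vertices. Their number $e$ is at most $m(\sqrt{2m}-1)/3$, by the first inequality of Lemma \ref{paths} applied to the outside vertices.

\medskip
\noindent Thus
\begin{equation}\label{types}
K(b)<a\leq K(x)+m+e,
\end{equation}
and in particular $m\geq 1$. For $y\geq\binom{q}{2}$, the increments $K(y+1)-K(y)$ come in blocks $0,1,\dots,\ell-1$ with $\ell\geq q$. So any $j\leq q$ consecutive increments are distinct, and their sum is at least $\binom{j}{2}$.

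\paragraph{Case 1: $m>q$.} Cut the $m$ increments between $x$ and $b$ into runs of length $q$ and one run of length $j<q$. This gives
\[K(b)-K(x)\geq\frac{m(q-1)}{2}-\frac{j(q-j)}{2}\geq m\left(\frac{q-1}{2}-\frac{q^2}{8m}\right).\]
This contradicts (\ref{types}) provided that
\[\frac{q^2}{8m}+\frac{\sqrt{2m}}{3}+\frac76\leq\frac q2.\]
The left side is convex in $\sqrt m$, so it is enough to check $m=q$ and $m=10q+45$. There it is at most $\frac q8+\frac{\sqrt{2q}}{3}+\frac76$ and $\frac{q}{80}+\frac{\sqrt{20q+90}}{3}+\frac76$ respectively. Both are less than $9$ when $q=20$, and their ratios to $q$ decrease as $q$ grows.

\paragraph{Case 2: $4\leq m\leq q$.} Here $K(b)-K(x)\geq\binom m2\geq m+e$, contradicting (\ref{types}). The last inequality holds for $m=4$ because $e\leq 2$, and for $m\geq 5$ because $(m-1)/2\geq(\sqrt{2m}+2)/3$.

\paragraph{Case 3: $1\leq m\leq 3$.} Now $e\leq\binom m3$, so $m+e\leq\binom m2+1$, while $K(b)-K(x)\geq\binom m2$. By (\ref{types}), all our bounds are attained. The increments starting from $x$ are therefore $0,\dots,m-1$, so $K(x+1)=K(x)$. There are also exactly $K(x)$ edges of the first type and exactly $m$ linking edges, so each linking edge has just one outside vertex.

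Take a linking edge $S\cup X$. Two of the three pairs in $X$ are in the inside graph. Adding the third gives at most $x+1$ pairs with more than $K(x)=K(x+1)$ triangles, which is impossible.

\medskip
This proves Theorem \ref{small}.

\section{The case $k\geq 4$}\label{general}

We now prove Theorems \ref{exact} and \ref{additive}. The argument works for every $k\geq 2$.

\subsection{A weighted count that survives compression}

For an $r$-set $A$, let $t(A)$ be the number of members of $\mathcal{B}$ contained in $A$, and define
\[W(\mathcal{B})=\sum_{A\in\mathbb{N}^{(r)}}\max\{t(A)-k+1,\,0\}.\]
The sum is finite because $k\geq 2$. Every member of $\mathcal{A}$ contributes at least $1$, so $a\leq W(\mathcal{B})$.

\begin{mydef}
The family $\mathcal{B}$ is \underline{compressed} if $B-j+i\in\mathcal{B}$ whenever $B\in\mathcal{B}$, $j\in B$, $i\notin B$ and $i<j$.
\end{mydef}

By lowering one element at a time, we see that a compressed family containing $B$ also contains every $(r-1)$-set whose $s$th smallest element is at most that of $B$ for all $s$.

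\begin{mylem}\label{compress}
For every $\mathcal{B}$ there is a compressed family $\mathcal{B}'$ of the same size with $W(\mathcal{B}')\geq W(\mathcal{B})$.
\end{mylem}

\begin{proof}
Fix $i<j$. Replace each $B\in\mathcal{B}$ that contains $j$ but not $i$ by $B-j+i$, unless that set is already in $\mathcal{B}$. This does not change $t(A)$ if $A$ contains both or neither of $i$ and $j$.

The other $r$-sets come in pairs $R+i$, $R+j$. Their common subset $R$ is unaffected, and their other $(r-1)$-subsets are matched as $R-v+i$, $R-v+j$ for $v\in R$. After the replacement, $R-v+i$ is present if either of these two sets was, and $R-v+j$ is present only if both were. So $t(R+i)+t(R+j)$ is unchanged, and the new value of $t(R+i)$ is at least both old values. Since $\max\{t-k+1,0\}$ is convex in $t$, the total $W$ does not decrease.

Each replacement that changes the family lowers the sum of all elements of its members. So after finitely many steps the family is compressed.
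\end{proof}

\subsection{Splitting a compressed family into pieces}

From now on $\mathcal{B}$ is compressed, and $n=r-k$. Write each member of $\mathcal{B}$ as $T\cup Y$, where $T$ consists of its $n$ smallest elements and $Y$ of its $k-1$ largest. Let $\mathcal{B}_T$ be the family of all $Y$ that occur with a given $T$. Put
\[x=|\mathcal{B}_{[n]}|\qquad\text{and}\qquad m=b-x,\]
so that exactly $m$ members of $\mathcal{B}$ fail to contain $[n]$. As $\mathcal{B}$ is compressed, $\mathcal{B}_T\subset\mathcal{B}_{[n]}$, and hence $|\mathcal{B}_T|\leq x$ for all $T$.

\begin{mylem}\label{split}
$\displaystyle W(\mathcal{B})\leq K(x)+\sum_{T\neq[n]}K(|\mathcal{B}_T|)+km^{1+1/k}$.
\end{mylem}

\begin{proof}
Let $A=\{v_1<\dots<v_r\}$. If $s<r$ and $A-v_s\in\mathcal{B}$, then $A-v_{s+1}\in\mathcal{B}$. So $A-v_s\in\mathcal{B}$ for exactly the last $t(A)$ values of $s$, and $\max\{t(A)-k+1,0\}$ of these values are at most $n+1$. Therefore $W(\mathcal{B})$ is the number of pairs $(A,s)$ with $s\leq n+1$ and $A-v_s\in\mathcal{B}$.

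If $s=n+1$, then $A-v_{n+1},\dots,A-v_r$ are all in $\mathcal{B}$. This says that $\{v_{n+1},\dots,v_r\}$ is a clique of $\mathcal{B}_T$, where $T=\{v_1,\dots,v_n\}$. By the Kruskal-Katona theorem, there are at most $\sum_T K(|\mathcal{B}_T|)$ such pairs.

A pair with $s\leq n$ is determined by $B=A-v_s$ and $v_s$. Let the $n$th smallest element of $B$ be $n+h$. Then $v_s$ is one of the $h$ smaller numbers missing from $B$. We have $h=0$ for all but $m$ members of $\mathcal{B}$. If $h\geq 1$, then, being compressed, $\mathcal{B}$ contains $[n-1]\cup Z$ for every $k$-subset $Z$ of $\{n+1,\dots,n+h+k-1\}$. None of these sets contains $n$, so
\[m\geq\binom{h+k-1}{k}\geq\left(\frac hk\right)^k.\]
Thus $h\leq km^{1/k}$, and there are at most $km^{1+1/k}$ pairs with $s\leq n$.
\end{proof}

\subsection{Using classical Kruskal-Katona to merge the pieces}

Placing two colex families on disjoint ground sets shows that, for all $x$ and $m$,
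\begin{equation}\label{super}
K(x+m)\geq K(x)+K(m).
\end{equation}
The next lemma says that merging pieces actually gains a definite amount.

\begin{mylem}\label{merge}
If $y_1,\dots,y_\ell$ are positive integers, each at most $x$, with sum $m\geq 1$, then
\[K(x)+\sum_i K(y_i)\leq K(x+m)-\frac{K(m)}{k}+m.\]
\end{mylem}

\begin{proof}
Choose the integer $p\geq k-1$ with $\binom{p}{k-1}\leq\min(x,m)<\binom{p+1}{k-1}$, and let $\rho=p-k+2$. The colex family of size $y_i$ uses only points of $[p+1]$, so each of its members lies in at most $\rho$ cliques. Each clique contains $k$ members, so
\begin{equation}\label{pieces}
\sum_i K(y_i)\leq\frac{\rho m}{k}.
\end{equation}
The colex family of size $x$ contains $[p]^{(k-1)}$. Take a new point $z$ and add all the sets $U+z$ with $U\in[p]^{(k-2)}$. This uses $\binom{p}{k-2}$ sets and creates $\binom{p}{k-1}=\frac{\rho}{k-1}\binom{p}{k-2}$ cliques. With $m$ sets available, we can do this for $\lfloor m/\binom{p}{k-2}\rfloor$ new points. Hence
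\[K(x+m)-K(x)\geq\frac{\rho m}{k-1}-\binom{p}{k-1}\geq\frac{\rho m}{k-1}-m.\]
Average this with (\ref{super}), using weights $\frac{k-1}{k}$ and $\frac1k$ respectively, to get
\[K(x+m)-K(x)\geq\frac{\rho m}{k}-m+\frac{K(m)}{k}.\]
The lemma now follows from (\ref{pieces}).
\end{proof}

\subsection{Upper bound on $a$}

By Lemma \ref{compress}, it is enough to bound $W(\mathcal{B})$ for compressed $\mathcal{B}$. If $m=0$, Lemma \ref{split} gives $W(\mathcal{B})\leq K(b)$. Otherwise, Lemmas \ref{split} and \ref{merge} give
\[W(\mathcal{B})\leq K(b)-\frac{K(m)}{k}+(k+1)m^{1+1/k}.\]
We have $K(m)\geq\binom ck$ whenever $\binom{c}{k-1}\leq m$, so $K(m)=\Omega(m^{1+1/(k-1)})$. This grows faster than $m^{1+1/k}$. So there is an integer $m_0$, depending only on $k$, such that $W(\mathcal{B})\leq K(b)$ whenever $m>m_0$.

In the remaining case $1\leq m\leq m_0$, Lemma \ref{split} and (\ref{super}) give
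\[W(\mathcal{B})\leq K(b-m)+K(m)+km^2\leq K(b-1)+\tau,\qquad\text{where }\tau=K(m_0)+km_0^2.\]
We conclude that for all $r\geq k$ and $b\geq 1$,
\[f(r,k,b)\leq\max\{K(b),\,K(b-1)+\tau\}.\]
This proves Theorem \ref{additive}, the case $b=0$ being trivial. If $c_1>\tau$, then
\[K(b)-K(b-1)=\binom{c_1}{2}-\binom{c_1-1}{2}=c_1-1\geq\tau,\]
so the maximum is $K(b)$. This proves Theorem \ref{exact}, with $\mu=\tau$.

\medskip
\noindent\textbf{Remark:} The constant $\tau$ cannot always be taken to be $0$, even for large $b$. Let $k=12$ and $r\geq 13$. Take a set $R$ of size $r+1$ and a $12$-regular graph on $14$ of its points. The $14$ sets $R-u$, for $u$ a point of the graph, and the $84$ sets $R-u-v$, for $uv$ an edge of the graph, form a configuration. (A $4$-regular graph on $6$ points gives, in the same way, the values $a=6$, $b=12$ of the small example in \cite{bollobas}.)

On a disjoint ground set, add the configuration from (\ref{lower}) with $\binom{c}{11}$ sets of size $r-1$, where $c\geq 13$. We then have $a=\binom{c}{12}+14$ and
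\[b=\binom{c}{11}+84=\binom{c}{11}+\binom{12}{10}+\binom{10}{9}+\binom88+\dots+\binom11,\]
whereas $K(b)=\binom{c}{12}+13$. So the conjecture that $f(r,k,b)=K(b)$ for all large $b$, attributed in \cite{fitch} to Bollob\'as and Eccles, is false for $k=12$.

\end{document}
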